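\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Lap}{\operatorname{Lap}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\iso}{\operatorname{iso}}
\newcommand{\mate}{\operatorname{mate}}
\newcommand{\Fill}{\mathsf{Fill}}
\newcommand{\Bal}{\mathsf{Balance}}
\newcommand{\Search}{\mathsf{Search}}
\setlist{nosep}
\title{Near-Optimal Edge-Private Shortlists\\in Logarithmically Many Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Participants in a graph want to keep at most $b$ of their relationships each, coordinating only through edge-differentially-private public messages. The retained graph should have nearly as many edges as the capacity allows, and it should contain a nearly maximum matching. Dinitz, Li, Liu, and Zhou met both goals within a factor $2+\eta$, using $O(n)$ rounds and capacity $O(\log(n/\rho)/(\eta\eps))$. Here $n$ counts vertices, $\eps$ is the privacy budget, and $\rho$ is the failure probability. We improve both factors to $1+\eta$, on all graphs and in the same local model. A capacity of $c_0\log n/(\eta\eps)+\kappa\log(1/\rho)$ suffices, with $\kappa\log n$ rounds, where $c_0$ is absolute and $\kappa$ depends only on $\eta$ and $\eps$. A lower bound shows that the first term is optimal up to an absolute constant, even with a trusted curator. The number $\kappa$ is very large. A second protocol avoids it: for any fixed $\eta$, it achieves $1+\eta$ for the edge count and $3/2+\eta$ for the matching, with capacity $O(\log(n/\rho)/\eps)$ and $O(\log n)$ rounds.
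\end{abstract}

\section{Introduction}
Suppose each of $n$ participants knows its own possible partners and wants to reduce them to a short list. The lists must be reciprocal, so the participants have to coordinate, and their messages should reveal little about any one relationship. Dinitz, Li, Liu, and Zhou \cite{DLLZ} showed that such coordination can preserve almost half of what is attainable without privacy. We ask: \emph{Can private coordination preserve almost all of it?}

\paragraph{Two benchmarks for a shortlist.}
In the model of \cite{DLLZ}, the messages determine a public set of candidate pairs, and each participant keeps the candidates that are its true neighbors. The selected graph must have maximum degree at most $b$. Its edge count is compared with the largest possible under that capacity, and its maximum matching is compared with that of the input. The analysis in \cite{DLLZ} rests on saturation: an edge is dropped only if one of its endpoints is almost full. As that paper observes, saturation cannot certify a factor below two.

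\paragraph{Main result and its mechanism.}
Theorem~\ref{thm:main} gives a factor $1+\eta$ for both benchmarks. Its basic step spreads fractional weight over the edges until vertices fill up, with an error at each vertex whose tail bound does not depend on $n$. Repeating this step under noisy vertex prices gives the edge-count guarantee. A different price function preserves almost two thirds of the maximum matching.

\paragraph{Going beyond two thirds.}
Whether a vertex needs an edge for an augmenting path can depend on a single relationship several steps away. Privacy forbids publishing the set of such vertices, and a vertex may not even know that it belongs to this set. We publish very noisy but unbiased estimates of membership. Averaging them over many neighbors lets the protocol discard irrelevant vertices, until a sparse sample contains many edges inside the hidden set. The protocol does this for every set with a short description, so it never has to learn which matching is being augmented.

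\paragraph{How much capacity is necessary?}
Whether capacity must grow like $1/\eta$ was left open in \cite{DLLZ}. For the factor $2+\eta$ it need not, since capacity $O(\log(n/\rho)/\eps)$ already gives factors below two. For the factor $1+\eta$ it must: Theorem~\ref{thm:lower} proves a lower bound of order $\log(n/\rho)/(\eta\eps)$.

\subsection{Related work}
The best previous guarantees we know for this problem are those of \cite{DLLZ}. Besides the sequential protocol, that paper has an $O(\log(n/\rho))$-round protocol with degree $O(\log^2(n/\rho)/\eps)$ and matching factor $342$, and a degree lower bound of order $\log(1/\rho)/\eps$. The billboard model and private prices come from Hsu et al.\ \cite{HHRRW}. They and Huang and Zhu \cite{HZ} solve allocation problems with a curator, up to an error proportional to the number of agents. Bounded-degree subgraphs that nearly preserve a matching are also known for stochastic inputs \cite{BDH,Beh}, where the base graph is visible to the algorithm.

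Several of our ingredients have earlier sources. Raising edge weights geometrically and freezing full vertices is standard in parallel matching; see \cite{GGKMR}. Our price updates are a fractional form of the local search for edge-degree constrained subgraphs \cite{BS,AB}, and we apply a lemma of Bernstein \cite{Ber}. The layered search for augmenting paths is McGregor's \cite{McG}. Shrinking a set that contains an unknown, nearly independent set is the container idea of Kleitman and Winston \cite{KW}. Our estimates use the unbiased one-bit randomizer of \cite{DJW}, and noisy values are passed along edges in a similar way for private subgraph counting \cite{HWD,CP}.

\section{Model, Notation, and Main Guarantee}
The input is a simple graph $G=(V,E)$ on a public set of $n\ge2$ vertices. Vertex $v$ holds its neighbor set $N_G(v)$. We write $\Delta(F)$ for the maximum degree of an edge set $F$, and $\nu_k(G)$ for the largest size of an $F\subseteq E$ with $\Delta(F)\le k$. We abbreviate $\nu=\nu_1(G)$. The parameters satisfy $0<\eps,\eta\le1$ and $0<\rho<1/4$. Logarithms are natural, $x_+=\max\{x,0\}$, and $\Lap(\sigma)$ is a fresh Laplace variable of scale $\sigma$.

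\begin{definition}[Local protocols and decoding, following \cite{DLLZ}]
A mechanism is \emph{$\eps$-edge-DP} if changing one edge changes the probability of every output event by a factor of at most $e^\eps$. A protocol is \emph{$\eps$-LEDP} if each vertex computes its messages from its own neighbor set and the public history, and the whole transcript, with its public randomness, is $\eps$-edge-DP. The transcript determines a \emph{candidate graph} $C\subseteq\binom V2$, and the \emph{selected graph} is $M=E\cap C$.
\end{definition}

\paragraph{The main theorem.}
Part (a) has the better approximation. Part (b) has polynomial dependence on $1/\eta$ and $1/\eps$.

\begin{theorem}[Near-optimal edge count and matching preservation]\label{thm:main}
There are an absolute constant $c_0$ and a function $\kappa=\kappa(\eta,\eps)$ for which the following hold.
\begin{enumerate}[label=(\alph*)]
\item For every integer
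\[
 b\ge \frac{c_0\log n}{\eta\eps}+\kappa\log(1/\rho),
\]
an $\eps$-LEDP protocol with at most $\kappa\log n$ rounds satisfies, on every graph and with probability at least $1-\rho$, all of
\[
 \Delta(M)\le b,\qquad |M|\ge\frac{\nu_b(G)}{1+\eta},\qquad \nu_1(M)\ge\frac{\nu_1(G)}{1+\eta}.
\]
\item For every integer $b\ge c_0\eta^{-8}\log(n/\rho)/\eps$, an $\eps$-LEDP protocol with $O(\eta^{-5}\log n)$ rounds satisfies the same statement with the last inequality replaced by $\nu_1(M)\ge\nu_1(G)/(3/2+\eta)$.
\end{enumerate}
\end{theorem}

For example, part (b) with $\eta=1/10$ gives factors $1.1$ and $1.6$ at capacity $O(\log(n/\rho)/\eps)$ in $O(\log n)$ rounds. Up to the absolute constant in the capacity, this improves both factors and the round count of \cite[Theorem~3]{DLLZ} for every choice of parameters there.

\paragraph{Public weights, private loads.}
A \emph{weighting} is a map $x:\binom V2\to[0,1]$, and a set of pairs is identified with its indicator. Only true edges contribute to the \emph{load}, \emph{mass}, and \emph{excess}
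\[
 \ell_v(x)=\sum_{u\in N_G(v)}x_{uv},\qquad \|x\|=\sum_{e\in E}x_e,\qquad \ex_c(x)=\sum_v(\ell_v(x)-c)_+.
\]
Put $\ell_Y(x)=\sum_{v\in Y}\ell_v(x)$, and let $\nu_c^*$ be the largest mass of a weighting with all loads at most $c$. To \emph{sample} $x$ is to include each pair $e$ independently with probability $x_e$, using public randomness. Lowering the weights at overloaded vertices, and using a vertex cover of size $2\nu$, gives
\begin{equation}\label{eq:mass}
 \|x\|\le\nu_c^*+\ex_c(x),\qquad \nu_c^*\le2c\nu.
\end{equation}
For $Y\subseteq V$ and $Y^+=Y\cup\{v:\ell_v(x)>2c\}$, a vertex-by-vertex comparison gives
\begin{equation}\label{eq:load}
 \ell_Y(x)\le c|Y|+\ex_c(x),\qquad \ell_{Y^+}(x)\le c|Y|+2\ex_c(x).
\end{equation}

Let $\alpha\le10^{-5}$ be $\eta$ divided by a large absolute constant, and let $c_1$ be another large absolute constant. For suitable $c_0$ and $\kappa$, both capacity conditions imply
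\begin{equation}\label{eq:base}
 b\ge \frac{c_1\log(n/\rho)}{\alpha\eps}+\frac{c_1\log(1/(\alpha\rho))}{\alpha^3},
\end{equation}
which we assume in all constructions. Every privacy claim follows from the Laplace mechanism, randomized response, and basic composition \cite{DR}, with a changed edge charged at both endpoints.

\section{Private Filling and the Price Construction}
\subsection{Filling vertices with error independent of $n$}
The procedure $\Fill(r,\beta,\sigma)$ takes a public weighting $r$, a target load $\beta$, and a noise scale $\sigma\ge1$. It starts with $z=2^{-J}r$, where $J=\lceil\log_2n\rceil$, and runs the following round for $j=J,J-1,\ldots,1$.
\begin{enumerate}
\item Each unfrozen vertex $v$ announces whether $\ell_v(z)+\Lap(2^{-j/2}\sigma)\ge\beta$. If so, it becomes \emph{frozen}.
\item The weight doubles on every pair whose endpoints are both unfrozen.
\end{enumerate}
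The output is the public weighting $z$. A vertex is \emph{falsely frozen} if it is frozen and its final load is below $\beta/2$. One edge changes a load in round $j$ by at most $2^{-j}$, so early rounds need both little noise and little privacy budget.

\begin{lemma}[Private filling]\label{lem:fill}
Let $\beta\ge12\sigma$. Then $\Fill$ is $(5/\sigma)$-LEDP and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $z\le r$, with equality on pairs that have no frozen endpoint.
\item There are independent events, one for each vertex and each of probability at most $3e^{-\beta/(2\sigma)}$, such that a vertex whose event does not occur has load at most $3\beta$ and is not falsely frozen.
\item For $D\ge4\beta$ and $t>0$, we have $\ex_D(z)\le e^{-D/(4\sigma)}\|z\|+t$ with probability at least $1-e^{-t/(4\sigma)}$.
\end{enumerate}
\end{lemma}

Property (iii) controls overload only in total. A last step enforces the capacity at every vertex. To \emph{trim} a public pair set $P$ at level $c$, let $h=(10/\eps)\log(100n/\rho)$. Each vertex announces whether $\ell_v(P)+\Lap(10/\eps)>c-h$, and if so, all its pairs are deleted. This is $(\eps/5)$-LEDP. With probability at least $1-\rho/100$, all noises are at most $h$ in magnitude. The remaining selected degrees are then at most $c$. Each deleted vertex had selected degree above $c-2h$, which is at least $c-\alpha b/2$ by \eqref{eq:base}.

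A single call to $\Fill$ takes care of inputs that are too small for concentration bounds.

\begin{proposition}[Small inputs]\label{prop:small}
An $(\eps/5)$-LEDP protocol with $O(\log n)$ rounds selects a graph $H$ such that, with probability at least $1-\rho/3$, we have $\Delta(H)\le\alpha b$; $H=E$ if $|E|<\alpha b/24$; and $\nu_1(H)=\nu$ if $\nu\le\alpha b/48$.
\end{proposition}

Appendix~\ref{app:fill} proves both statements.

\subsection{Adjusting weights by noisy prices}
The procedure $\Bal(k_0,w)$ uses the price function and parameters
\[
 g(\ell)=\min\{2,(\ell-k_0)_+/w\},\qquad T=\lceil256\alpha^{-5}\rceil,\qquad \beta=\alpha w/16,\qquad \sigma=35T/\eps.
\]
It starts from $x=0$ and performs $T$ iterations.
\begin{enumerate}
\item Each vertex publishes $\tilde y_v$, the value $g(\ell_v(x)+\Lap(\sigma))$ rounded down to a multiple of $\alpha$.
\item A pair $e=uv$ is \emph{raised}, with $r_e=1-x_e$, if $\tilde y_u+\tilde y_v<1-7\alpha$. It is \emph{lowered}, with $r_e=x_e$, if $\tilde y_u+\tilde y_v>1+7\alpha$. Other pairs have $r_e=0$.
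\item Compute $z=\Fill(r,\beta,\sigma)$. Add $z$ to $x$ on raised pairs and subtract it on lowered pairs.
\end{enumerate}
An iteration costs $2/\sigma+5/\sigma$, so $\Bal$ is $(\eps/5)$-LEDP. It takes $O(\alpha^{-5}\log n)$ rounds.

\paragraph{Why the prices settle.}
Up to small errors, each iteration increases a bounded potential in proportion to the mass it moves. Some iteration therefore moves little mass and fills few vertices. After that iteration, almost all cheap edges have weight one and almost all expensive edges have weight zero. Prices that rise steeply near $b$ turn this into an optimality certificate for the edge count. Linear prices turn it into an edge-degree constrained subgraph. Appendix~\ref{app:balance} gives the details.

\begin{proposition}[Edge count]\label{prop:count}
Suppose $b\ge c_1\alpha^{-8}\log(n/\rho)/\eps$ or $b\ge c_1\alpha^{-15}\log(1/\rho)/\eps$. A $(2\eps/5)$-LEDP protocol with $O(\alpha^{-5}\log n)$ rounds selects a graph $H$ such that, with probability at least $1-\rho/3$, we have $\Delta(H)\le(1-2\alpha)b$, and also $|H|\ge(1-O(\alpha))\nu_b(G)$ if $|E|\ge\alpha b/24$.
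\end{proposition}

\begin{proposition}[Two thirds of a maximum matching]\label{prop:edcs}
Suppose $b\ge c_1\alpha^{-8}\log(n/\rho)/\eps$. An $(\eps/5)$-LEDP protocol with $O(\alpha^{-5}\log n)$ rounds selects a graph $H$ such that, with probability at least $1-\rho/3$, we have $\Delta(H)\le\alpha b$ and $\nu_1(H)\ge(2/3-O(\alpha))\nu$.
\end{proposition}

\section{Hidden Sets and the Augmenting Construction}
\subsection{Describing a set without knowing its members}
A \emph{link} is a public pair set $P$. If $v$ has exactly one neighbor in $E\cap P$, call it $\pi_P(v)$; otherwise $\pi_P(v)$ is undefined. Vertex $v$ can evaluate $\pi_P(v)$ alone. Let $\iso(P)$ be the matching formed by the isolated edges of $E\cap P$.

A \emph{library} is a list of links and public vertex sets that includes $V$. A \emph{formula} builds a vertex set from the library's sets by complements, intersections, and preimages $S\mapsto\pi_P^{-1}(S)$. Its \emph{size} is the number of nodes in its expression tree. For instance,
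\[
 \mate_P(S)=\pi_P^{-1}\bigl(S\cap\pi_P^{-1}(V)\bigr)
\]
is the set of vertices matched to $S$ by $\iso(P)$. A formula is public, but the set it defines depends on $E$.

The \emph{estimator} for a formula produces public numbers $Z_v$ recursively. For a library set it uses the indicator. For a complement it uses $1-Z_v$, and for an intersection it multiplies two independently generated estimates. For a preimage, suppose the inner estimates lie in $[-W,W]$, and put $W'=W(e^{1/\sigma}+1)/(e^{1/\sigma}-1)$. Vertex $v$ reads $a=Z_{\pi_P(v)}$, taking $a=0$ if $\pi_P(v)$ is undefined. Using one fresh private random number, its \emph{coin}, it publishes $\pm W'$ with probabilities $(1\pm a/W')/2$.

This message has mean $a$, and its probabilities under any two values of $a$ differ by a factor of at most $e^{1/\sigma}$. Hence, for a formula of size at most $s$ defining $X$, the estimator is $(2s/\sigma)$-LEDP and satisfies $\E Z_v=\ind_X(v)$. Moreover $|Z_v|\le W$ for a bound $W\ge1$ that depends only on $s$ and $\sigma$.

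\subsection{Finding edges inside a hidden set}
Put $q=\lceil6/\alpha\rceil$ and $K=2(q+1)$. For $0<\delta\le1$, define
\[
 \gamma=\frac{\delta}{64K},\qquad t_*=\Bigl\lfloor\frac{128K}\delta\Bigr\rfloor+1,\qquad \tau=\frac{\gamma\delta}{4t_*},\qquad \varphi(\delta)=\frac{\tau}{1024}.
\]
The procedure $\Search(V_0,V_1,X,\delta)$ takes disjoint public sets $V_0,V_1$ and a formula for $X$. It also has a noise scale $\sigma$ and an integer target $\beta\ge12\sigma$. It sets $U=V$ and repeats the following $t_*$ times.
\begin{enumerate}
\item Compute $z=\Fill(r,\beta,\sigma)$, where $r$ indicates the pairs between $V_0\cap U$ and $V_1\cap U$.
\item Output $\beta$ new links, each an independent sample of $z/(32\beta)$.
\item Run a fresh estimator $Z$ for $X$.
\item Each vertex $w$ announces whether $\tilde m(w)=\sum_{v\in N_G(w)}z_{vw}Z_v+\Lap(W\sigma)$ is at least $\gamma\beta$. If so, it leaves $U$.
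\end{enumerate}
For a formula of size at most $s$, the privacy cost is at most $t_*(2s+7)/\sigma$. The idea is that if little weight falls inside $X$, then the weight leaving $X$ lands on vertices outside it. Those vertices notice this and leave $U$.

\subsection{The complete protocol}\label{sec:protocol}
Let $k_*=\lceil2/\alpha\rceil$. For $0\le j\le k_*$, define
\[
 \delta_0=\frac{\alpha\,(2k_*+2)^{-(2k_*+2)}}{4(k_*+1)},\qquad \varphi_j=\varphi(\delta_j/2),\qquad \delta_{j+1}=\delta_j\varphi_j/4,\qquad \varphi_*=\min_j\varphi_j.
\]
The protocol has $\lceil2K/\varphi_*\rceil+1$ \emph{blocks}, each with $\lceil9(k_*+1)/\varphi_*^2\rceil$ \emph{stages}. These numbers depend only on $\alpha$. The library starts as $\{V\}$, and stage $i$ proceeds as follows.
\begin{enumerate}
\item Publicly give each vertex an independent uniform color in $\{0,\ldots,2k_*+1\}$, and add the color classes to the library.
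\item Run $\Search(V_0,V_1,X,\delta_j/2)$ with parameters $\sigma_i,\beta_i$ for every two classes $V_0\ne V_1$ of a common coloring in the library, every formula $X$ of size at most $s_i$, and every $j\le k_*$.
\item Add all new links to the library.
\end{enumerate}
The candidate graph is the union of all links, trimmed at level $\alpha b$. Appendix~\ref{app:search} chooses $s_i,\sigma_i,\beta_i$ as functions of $\alpha$ and $\eps$ and proves the following.

\begin{proposition}[Almost all of a maximum matching]\label{prop:augment}
There is a $\kappa_0=\kappa_0(\alpha,\eps)$ such that this protocol is $(2\eps/5)$-LEDP and has at most $\kappa_0\log n$ rounds. If $b\ge\kappa_0$, then with probability at least $1-\rho/3$ its selected graph $H$ has $\Delta(H)\le\alpha b$, and also $\nu_1(H)\ge(1-3\alpha)\nu$ if $\nu\ge\kappa_0\log(1/\rho)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
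Take the union of three candidate graphs: those of Propositions~\ref{prop:small} and~\ref{prop:count}, together with that of Proposition~\ref{prop:augment} for (a) or Proposition~\ref{prop:edcs} for (b). For large enough $c_0$ and $\kappa$, their hypotheses on $b$ hold. The privacy costs, failure probabilities, and degree bounds sum to at most $\eps$, $\rho$, and $b$.

The first two propositions give $|M|\ge(1-O(\alpha))\nu_b(G)$ for every size of $E$. For (a), take $\kappa\ge48\kappa_0/\alpha$. Then $\nu\le\alpha b/48$ or $\nu\ge\kappa_0\log(1/\rho)$, and in both cases $\nu_1(M)\ge(1-3\alpha)\nu$. For (b), we have $\nu_1(M)\ge(2/3-O(\alpha))\nu$. The choice of $\alpha$ gives the stated factors.
\end{proof}

\paragraph{Communication.}
For fixed $\eta$ in (b), and fixed $\eta,\eps$ in (a), each vertex sends $O(\log n)$ bits during the whole protocol. Newman's argument \cite{New} reduces the public randomness to $O(\log(n/\rho))$ bits, nonconstructively. Run the protocol with failure parameter $\rho/2$, and draw a list of $\lceil6n^2/\rho\rceil$ public random tapes. By Chernoff's bound, a given graph has average failure probability above $\rho$ on the list with probability at most $e^{-n^2}$. Some list therefore works for all graphs, and it suffices to publish a random index into it. Privacy holds for every fixed tape.

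\section{Why the Capacity Must Grow with Accuracy}
The next bound uses only the edge-count guarantee, and it allows the mechanism to see the entire graph.

\begin{theorem}[Capacity cost of near-optimality]\label{thm:lower}
Let $\eta\le1/100$, let $n$ exceed an absolute constant, and let $b\ge1$ be an integer. Suppose an $\eps$-edge-DP mechanism outputs a candidate graph such that, on every input, $\Delta(M)\le b$ and $|M|\ge\nu_b(G)/(1+\eta)$ hold together with probability at least $1-\rho$. Then
\[
 b\ge\min\Bigl\{\sqrt n,\ \frac{\log(n/\rho)}{400\,\eta\eps}\Bigr\}.
\]
\end{theorem}

The hard input consists of many stars, each with either $b$ or about $(1+100\eta)b$ leaves. Utility forces the mechanism to leave many stars almost unpruned, and privacy prevents it from ensuring that all of these are small. Appendix~\ref{app:lower} gives the proof.

Fix $\eta\le1/100$ and $\eps$, and let $n\to\infty$ with $\log(1/\rho)=o(\log n)$. Theorems~\ref{thm:main}(a) and~\ref{thm:lower} then show that the least capacity permitting both factors $1+\eta$ is $\Theta(\log n/(\eta\eps))$, with absolute implied constants.

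\section{Discussion}
\paragraph{The size of the constants.}
Each stage of the augmenting construction enumerates formulas over everything built before it, so our bound on $\kappa$ is of tower type. Theorem~\ref{thm:main}(a) identifies the attainable approximation and the leading term of the capacity, but it is not a practical protocol. We have not optimized the constants in part (b) either, and the explicit capacity of \cite{DLLZ} can be smaller at realistic sizes.

\paragraph{Open directions.}
We do not know whether a local protocol can preserve a matching within $1+\eta$ at capacity $\operatorname{poly}(1/\eta,1/\eps)\log(n/\rho)$. The optimal dependence on $\eta$ when $\rho$ is polynomially small in $n$ is also open, as is the need for logarithmically many rounds.

\appendix
\section{Analysis of Private Filling}\label{app:fill}
\begin{proof}[Proof of Lemma~\ref{lem:fill}]
In round $j$ every weight is at most $2^{-j}$. The privacy cost over both endpoints is therefore at most $2\sum_{j\ge1}2^{-j}/(2^{-j/2}\sigma)<5/\sigma$. Property (i) holds because a pair doubles at most $J$ times, and exactly $J$ times if neither endpoint freezes.

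Give each vertex its array of $J$ noises in advance, and let $\xi_v$ be their largest magnitude. For $u\ge1$,
\[
 \Prb[\xi_v>u\sigma]\le\sum_{j\ge1}e^{-2^{j/2}u}\le e^{-u}\sum_{j\ge1}e^{1-2^{j/2}}\le3e^{-u}.
\]
The final bound is trivial for $0\le u<1$. A frozen vertex has load at least $\beta-\xi_v$. Initial loads are below one, and a load at most doubles from its last negative test onward, so the final load is at most $2(\beta+\xi_v)$. The events $\{\xi_v>\beta/2\}$ prove (ii).

For (iii), number the vertices in the order in which their loads first exceed $2\beta$, breaking ties by identifier. At that moment the load is at most $4\beta$. Let the $i$th such vertex take all its later noises from the $i$th array in an independent reserve. The switch depends only on the past, so the law of the execution is unchanged. If $\xi_i'$ is the largest magnitude in that array, the final load of the vertex is at most $\max\{4\beta,2\beta+2\xi_i'\}$. Its contribution to $\ex_D(z)$ is thus at most $Y_i=(2\xi_i'-D/2)_+$.

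The $Y_i$ are independent, with $\Prb[Y_i>y]\le3e^{-D/(4\sigma)}e^{-y/(2\sigma)}$ for $y\ge0$. Integration gives $\E e^{Y_i/(4\sigma)}\le1+3e^{-D/(4\sigma)}$. Hence $\exp(\sum_{i\le N}Y_i/(4\sigma)-3Ne^{-D/(4\sigma)})$ is a nonnegative supermartingale in $N$. By the maximal inequality, with probability at least $1-e^{-t/(4\sigma)}$,
\[
 \sum_{i\le N}Y_i\le12\sigma Ne^{-D/(4\sigma)}+t\qquad\text{for all }N.
\]
The loads sum to $2\|z\|$, so at most $\|z\|/\beta$ vertices are numbered. Since $\beta\ge12\sigma$, (iii) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Sample $z=\Fill(\ind,\beta,25/\eps)$ with $\beta=\alpha b/6$. Apply Lemma~\ref{lem:fill}(ii), Chernoff's bound, and \eqref{eq:base} at every vertex. With probability at least $1-\rho/3$, all selected degrees are at most $6\beta$ and all frozen vertices have selected degree at least $\beta/4$. By (i), each omitted edge then has an endpoint of $H$-degree at least $\alpha b/24$. If $|E|<\alpha b/24$, no edge is omitted.

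If $\nu\le\alpha b/48$, choose a maximum matching of $G$ with as many edges in $H$ as possible. An omitted edge of this matching would have an endpoint of $H$-degree at least $2\nu$. That endpoint has an unmatched $H$-neighbor, and exchanging the two edges contradicts the choice.
\end{proof}

\section{Analysis of the Price Construction}\label{app:balance}
\subsection{Accuracy events}
Put $c=k_0+3w$ and $\theta=\alpha^2/(32T)$. Both applications have $c\le2w/\alpha$ and $\beta\ge\alpha^2b/64$. Fix a comparison weighting $f$ with loads at most $c$.

In an iteration that starts from $x$, let $y_v=g(\ell_v(x))$ be the true prices and $\mu_{uv}=1-y_u-y_v\in[-3,1]$ the \emph{margins}. Let $I$ consist of the vertices that are falsely frozen or have $|\tilde y_v-y_v|>2\alpha$. Let $Y$ consist of the frozen vertices outside $I$. The iteration is \emph{clean} if
\[
 \ex_{4\beta}(z)\le\theta\|z\|,\qquad \ell_I(x)\le\theta\|x\|,\qquad \ell_I(f)\le\theta\|f\|.
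\]
It is \emph{perfect} if $I=\varnothing$ and $\ex_{4\beta}(z)=0$.

A price error above $2\alpha$ requires noise of magnitude above $\alpha w=16\beta$. Given the past, a vertex therefore lies in $I$ or has $z$-load above $4\beta$ with probability at most $p=4e^{-\beta/(2\sigma)}$. If $b\ge c_1\alpha^{-8}\log(n/\rho)/\eps$, then $\beta\ge2\sigma\log(100nT/\rho)$, and all iterations are perfect with probability at least $1-\rho/20$.

If instead $b\ge c_1\alpha^{-15}\log(1/\rho)/\eps$, then $\beta\ge(4\sigma/\theta)\log(100T/(\theta\rho))$. Lemma~\ref{lem:fill}(iii) gives $\ex_{4\beta}(z)\le\theta\|z\|/2+\theta\beta$ except with probability $\rho/(100T)$. This implies the first condition for a clean iteration, since positive excess forces $\|z\|>4\beta$. By Markov's inequality, each of the other two fails with probability at most $2p/\theta\le\rho/(50T)$. All iterations are thus clean with probability at least $1-\rho/20$.

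\subsection{The potential argument}
Let $\Gamma(\ell)=\int_0^\ell g$. The potential $\Psi(x)=\|x\|-\sum_v\Gamma(\ell_v(x))$ is concave, and its partial derivative at $e\in E$ is $\mu_e$.

\begin{lemma}[A settled iteration]\label{lem:settle}
Suppose all iterations are clean. Then $\ex_c(x)\le\alpha^2\nu_c^*$ and $\|x\|\le2\nu_c^*$ throughout, and $\Psi$ drops by at most $\alpha^2\nu_c^*$ over any run of iterations. Some iteration has $\|z\|\le\alpha^2\nu_c^*$ and $c|Y|\le\alpha^2\nu_c^*$. If all iterations are perfect, then $\ex_c(x)=0$ throughout.
\end{lemma}
\begin{proof}
Consider an iteration from $x$ to $x'$, and assume inductively that $\|x\|\le2\nu_c^*$. Since $4\beta\le c$, \eqref{eq:mass} gives $\|z\|\le\nu_c^*+\theta\|z\|$, so $\|z\|\le2\nu_c^*$.

Call an edge \emph{wrong} if it is raised with $\mu_e<3\alpha$ or lowered with $\mu_e>-3\alpha$. Let $\omega$ be the $z$-mass of wrong edges. A wrong lowered edge touches $I$ and has $z_e\le x_e$. A wrong raised edge has an endpoint $v$ with $y_v>\tilde y_v+2\alpha$. This vertex is in $I$ and has $\ell_v(x)\ge2\alpha w\ge4\beta$, so $\ell_v(z)\le\ell_v(x)+(\ell_v(z)-4\beta)_+$. Therefore
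\[
 \omega\le2\ell_I(x)+\ex_{4\beta}(z)\le6\theta\nu_c^*.
\]

If $\ell_v(x)\le c-w$, then $(\ell_v(x')-c)_+\le(\ell_v(z)-4\beta)_+$. Otherwise $y_v=2$, and every raised edge at $v$ is wrong. Hence
\[
 \ex_c(x')-\ex_c(x)\le\ex_{4\beta}(z)+2\omega\le14\theta\nu_c^*.
\]
Summing over iterations bounds the excess by $\alpha^2\nu_c^*$, and \eqref{eq:mass} completes the induction. In a perfect iteration the middle expression is zero.

The first-order change in $\Psi$ is at least $3\alpha\|z\|-4\omega$. The remainder at $v$ has magnitude at most $\ell_v(z)\min\{2,\ell_v(z)/w\}$. This is at most $\alpha\ell_v(z)/2$ if $\ell_v(z)\le8\beta$, and at most $4(\ell_v(z)-4\beta)$ otherwise. Thus
\[
 \Psi(x')-\Psi(x)\ge2\alpha\|z\|-4\omega-4\ex_{4\beta}(z)\ge2\alpha\|z\|-\alpha^2\nu_c^*/T.
\]
This bounds the drop in $\Psi$. Since $\Psi(0)=0$ and $\Psi\le2\nu_c^*$ throughout, some iteration has $\|z\|\le2\nu_c^*/(\alpha T)\le\alpha^4\nu_c^*/128$. Vertices of $Y$ have $z$-load at least $\beta/2$, so in that iteration
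\[
 c|Y|\le4c\|z\|/\beta\le128\|z\|/\alpha^2\le\alpha^2\nu_c^*.\qedhere
\]
\end{proof}

An edge that avoids $Y\cup I$ has $z_e=r_e$, and its reported price sum is within $4\alpha$ of the truth. For such an edge,
\begin{equation}\label{eq:settled}
 \mu_e>11\alpha\ \Longrightarrow\ x'_e=1,\qquad \mu_e<-11\alpha\ \Longrightarrow\ x'_e=0.
\end{equation}

\subsection{From settled prices to the two guarantees}
\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $k=(1-8\alpha)b$. Run $\Bal(k,\alpha k)$, sample its final weighting $\bar x$, and trim at level $(1-2\alpha)b$. Trimming gives the degree bound. Let $f$ attain $\nu_k^*$. Scaling shows that $\|f\|\ge(1-8\alpha)\nu_b(G)$ and $\nu_c^*\le(1+3\alpha)\|f\|$. Also $\Psi(f)=\|f\|$.

Assume all iterations are clean, and consider the one supplied by Lemma~\ref{lem:settle}. By \eqref{eq:settled}, edges avoiding $Y\cup I$ satisfy $(f_e-x_e)\mu_e\le11\alpha(f_e+x_e)+3z_e$. All others satisfy $(f_e-x_e)\mu_e\le3(f_e+x_e)$. Concavity and \eqref{eq:load} give
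\[
 \Psi(f)-\Psi(x)\le11\alpha(\|f\|+\|x\|)+3\|z\|+3\bigl(2c|Y|+\ex_c(x)+\ell_I(f)+\ell_I(x)\bigr)=O(\alpha)\|f\|.
\]
The later drop in $\Psi$ is small, so $\|\bar x\|\ge\Psi(\bar x)\ge(1-O(\alpha))\|f\|$.

Vertices with $\bar x$-load above $(1+4\alpha)k$ have total load at most $(2/\alpha)\ex_c(\bar x)\le2\alpha\nu_c^*$. The set $F$ of edges avoiding them therefore has $\bar x$-mass at least $(1-O(\alpha))\|f\|$. If $|E|\ge\alpha b/24$, then $\|f\|\ge\min\{|E|,\lfloor k\rfloor\}\ge\alpha b/24$. By Chernoff's bound and \eqref{eq:base}, at least $(1-O(\alpha))\|f\|$ edges of $F$ are sampled, except with probability $\rho/20$.

Endpoints of edges in $F$ have load at most $(1-4\alpha)b$. Given that such an edge is sampled, one of its endpoints has sampled degree above $(1-3\alpha)b$ with probability at most $2e^{-\Omega(\alpha^2b)}$. By Markov's inequality and \eqref{eq:base}, this happens for at most $\alpha\|f\|$ sampled edges, except with probability $\rho/20$. Successful trimming removes no other edge of $F$.
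\end{proof}

We use the following result of Bernstein \cite[Lemma~3.1]{Ber}. Let $0<\lambda<1/256$ and $d\ge16\lambda^{-2}\log(1/\lambda)$. Suppose $H'\subseteq G'$, and the $H'$-degrees of the endpoints of each edge of $H'$ sum to at most $d$. Let $F$ contain all edges of $G'\setminus H'$ for which this sum is below $(1-\lambda)d$. Then $\nu_1(H'\cup F)\ge(2/3-128\lambda)\nu_1(G')$.

\begin{proof}[Proof of Proposition~\ref{prop:edcs}]
Let $k=\alpha b/4$ and run $\Bal(0,k)$. Choose the iteration with the fewest frozen vertices, which is public information, and sample the weighting $x'$ that it produces. Take $f=0$ and assume all iterations are perfect. By Lemma~\ref{lem:settle} and \eqref{eq:mass}, the chosen iteration has $|Y|\le2\alpha^2\nu$, and all loads are at most $3k$.

By Chernoff's bound, except with probability $\rho/20$, every $H$-degree is within $\alpha k$ of $\ell_v(x')$. It is then within $2\alpha k$ of $\ell_v(x)$, and $\Delta(H)\le4k=\alpha b$. Consider edges avoiding $Y$. By \eqref{eq:settled}, those in $H$ have degree sum at most $(1+15\alpha)k$, and those outside $H$ have degree sum at least $(1-15\alpha)k$.

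Apply Bernstein's lemma to $H'=H-Y$ and $G'=G-Y$, with $d=\lfloor(1+15\alpha)k\rfloor$ and $\lambda=32\alpha$. Since $(1-\lambda)d\le(1-17\alpha)k$, each edge of $F$ touches a vertex with more than $\alpha k$ $H$-neighbors in $Y$. There are at most $4|Y|/\alpha\le8\alpha\nu$ such vertices. Hence $\nu_1(H)\ge(2/3-128\lambda)(\nu-|Y|)-8\alpha\nu$.
\end{proof}

\section{Analysis of the Augmenting Construction}\label{app:search}
In this appendix a \emph{constant} is a number determined by $\alpha$ and $\eps$ alone. An event is \emph{overwhelmingly likely} if it fails with probability at most $K'e^{-\nu/K'}$ for a constant $K'$. Any constant number of such events may be intersected. We assume $\nu\ge1$.

We use two forms of the bounded-differences inequality. Let $\Phi$ be a function of independent variables, and suppose the $i$th variable can change it by at most $a_i$. Then $\Prb[|\Phi-\E\Phi|\ge t]\le2\exp(-2t^2/\sum_ia_i^2)$ \cite{McD}. If the variables are Bernoulli with means $p_i$ and all $a_i\le2$, then \cite{War}
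\begin{equation}\label{eq:bernoulli}
 \Prb[|\Phi-\E\Phi|\ge t]\le2\exp\Bigl(-\frac{t^2}{8\sum_ip_i+2t}\Bigr).
\end{equation}

\subsection{Sparse links and nearly independent estimates}
For each weighting $z$ computed in $\Search$, Lemma~\ref{lem:fill}(iii) and \eqref{eq:mass} make $\|z\|\le8\beta\nu+e^{-12}\|z\|+\beta\nu$ overwhelmingly likely. A second application of (iii) shows that, for constants $D\ge4\beta$ and $\zeta>0$, it is overwhelmingly likely that
\begin{equation}\label{eq:z}
 \|z\|\le10\beta\nu,\qquad \ex_D(z)\le\bigl(10e^{-D/(4\sigma)}+\zeta/2\bigr)\beta\nu.
\end{equation}

\begin{lemma}[Sparsity of links]\label{lem:sparse}
For every constant $\zeta>0$ there is a $D$, depending only on $\zeta$, such that each link $P$ is overwhelmingly likely to satisfy $\|P\|\le\nu$ and $\ex_D(P)\le\zeta\nu$.
\end{lemma}
\begin{proof}
The link is a sample of $p=z/(32\beta)$. Apply \eqref{eq:z} at level $32\beta D_1$. Since $\beta\ge12\sigma$, a large enough $D_1=D_1(\zeta)$ gives $\|p\|\le\nu/3$ and $\ex_{D_1}(p)\le\zeta\nu/4$. For $D>D_1$,
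\[
 (\ell_v(P)-D)_+\le(\ell_v(p)-D_1)_++\frac{(\ell_v(P)-\ell_v(p))^2}{4(D-D_1)}.
\]
The variance of $\ell_v(P)$ is at most $\ell_v(p)$, so $\E\ex_D(P)\le\zeta\nu/2$ when $D$ is large. Both claims now follow from \eqref{eq:bernoulli}, applied to the sampling indicators of the true edges.
\end{proof}

Given $G$ and the library, an estimate $Z_v$ is a function of a fixed set of coins, with at most one coin for each preimage node of its formula. We say that it \emph{uses} those coins.

\begin{lemma}[Limited influence]\label{lem:influence}
For constants $s$ and $\zeta>0$ there is a $\Lambda$, depending only on $s$ and $\zeta$, with the following property. For any formula of size at most $s$, it is overwhelmingly likely that there is a set $Y$, determined by $G$ and the library, such that $|Y|\le\zeta\nu$ and each coin is used by at most $\Lambda$ estimates $Z_v$ with $v\notin Y$.
\end{lemma}
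\begin{proof}
Induct on the formula. Library sets use no coins, and complements change nothing. For an intersection, apply the hypothesis with $\zeta/2$ to both parts and unite the two exceptional sets.

For a preimage under $\pi_P$, choose $D$ so that $\ex_D(P)\le\zeta\nu/4$ by Lemma~\ref{lem:sparse}. Apply the hypothesis to the inner formula with $\zeta/(2D)$, obtaining $Y_0$ and $\Lambda_0$. Let $Y_0^+=Y_0\cup\{u:\ell_u(P)>2D\}$ and $Y=\pi_P^{-1}(Y_0^+)$. By \eqref{eq:load}, $|Y|\le\ell_{Y_0^+}(P)\le\zeta\nu$. Outside $Y$, an old coin is used at most $2D\Lambda_0$ times and a new coin at most once.
\end{proof}

\subsection{The guarantee of one search}
\begin{lemma}[Searching a hidden set]\label{lem:search}
Fix constants $s,\sigma,\delta$, and let $\beta$ be a sufficiently large constant. Consider a call $\Search(V_0,V_1,X,\delta)$ with a formula of size at most $s$, and a set $R$ determined before the call. The following implication is overwhelmingly likely. If $|R|\le K\nu$ and $G$ has a matching $Q$ of at least $\delta\nu$ edges between $X\cap V_0$ and $X\cap V_1$, then the union of $\iso(P)$ over the new links contains a matching of at least $\varphi(\delta)\nu$ edges of one of two kinds:
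\begin{enumerate}[label=(\Alph*)]
\item every edge joins $X\cap V_0$ to $X\cap V_1$;
\item every edge joins a vertex of $X$ to a vertex outside $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\zeta=\tau/(48W)$. Condition on a history before the call in which the hypothesis holds and Lemma~\ref{lem:influence} supplies $Y$ and $\Lambda$. Fix $Q$. None of $W,\zeta,\Lambda$ depends on $\beta$. For large $\beta$, \eqref{eq:z} lets us assume in each repetition that
\[
 \|z\|\le10\beta\nu,\qquad \ex_{4\beta}(z)\le\zeta\beta\nu.
\]
By Lemma~\ref{lem:fill}(ii) and Chernoff's bound, we may also assume that at most $\delta\nu/8$ vertices of $V(Q)$ are falsely frozen in each repetition. Call a vertex \emph{heavy} if its $z$-load exceeds $8\beta$.

\paragraph{Accuracy of the tests.}
Let $m(w)=\sum_{v\in N_G(w)\cap X}z_{vw}$ and $R'=R\cup V(Q)$, so $|R'|\le(K+2)\nu$. We show that in each repetition it is overwhelmingly likely that
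\begin{equation}\label{eq:error}
 \sum_{w\in R'}|\tilde m(w)-m(w)|\le\tau\beta\nu.
\end{equation}
Condition on $z$; the estimator's coins are still fresh. Let $Y^+$ consist of $Y$ and the heavy vertices. By \eqref{eq:load}, $\ell_{Y^+}(z)\le6\zeta\beta\nu$. The estimates at $Y^+$ thus contribute at most $12W\zeta\beta\nu=\tau\beta\nu/4$ to the error. The Laplace noises are overwhelmingly likely to contribute at most $2(K+2)W\sigma\nu$, which is below $\tau\beta\nu/4$ for large $\beta$. What remains is
\[
 \Phi=\sum_{w\in R'}\Bigl|\sum_{v\in N_G(w)\setminus Y^+}z_{vw}(Z_v-\ind_X(v))\Bigr|.
\]
Each estimate here shares a coin with at most $s\Lambda$ of these estimates, counting itself. The inner sum therefore has mean zero and variance at most $W^2s\Lambda\sum_{v\in N_G(w)}z_{vw}^2\le W^2s\Lambda\ell_w(z)$. By Cauchy--Schwarz,
\[
 \E\Phi\le W\sqrt{20s\Lambda(K+2)\beta}\;\nu\le\tau\beta\nu/4
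\]
for large $\beta$. Coin $i$ changes $\Phi$ by at most $a_i=2W\sum\ell_v(z)$, where the sum runs over the $v\notin Y^+$ that use it. We have $a_i\le16W\Lambda\beta$ and $\sum_ia_i\le40Ws\beta\nu$, so $\sum_ia_i^2$ is at most a constant times $\nu$. Bounded differences make $\Phi\le\tau\beta\nu/2$ overwhelmingly likely, proving \eqref{eq:error}.

\paragraph{Some repetition is productive.}
Call a repetition \emph{productive} if at least $\delta\nu/4$ edges of $Q$ have $z_e=1$, or if $\sum_{w\in X\cup(V\setminus R)}m(w)\ge\tau\beta\nu$. Suppose none is productive. By \eqref{eq:error}, each repetition then has $\sum_{w\in V(Q)}|\tilde m(w)|\le2\tau\beta\nu$. It removes at most $2\tau\nu/\gamma=\delta\nu/(2t_*)$ vertices of $V(Q)$ from $U$. Thus $U$ always contains at least $\delta\nu/2$ edges of $Q$.

In each repetition, at least $\delta\nu/4$ of these edges have $z_e<1$, and hence a frozen endpoint. At least $\delta\nu/8$ of those endpoints have load at least $\beta/2$. So $\sum_wm(w)=\ell_X(z)\ge\delta\beta\nu/16$.

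Now bound this sum from above. Vertices outside $U$ contribute nothing, and vertices outside $R$ contribute at most $\tau\beta\nu$. Vertices of $R$ that stay in $U$ contribute at most $\gamma\beta K\nu+\tau\beta\nu$, by \eqref{eq:error}. If $d$ vertices of $R$ leave $U$, they contribute at most $4\beta d+\tau\beta\nu$, by \eqref{eq:load}. Since $\gamma K=\delta/64$ and $3\tau\le\delta/64$, we obtain $d\ge\delta\nu/128$. Over $t_*$ repetitions, more than $K\nu$ vertices of $R$ leave $U$, a contradiction.

\paragraph{Sampling a matching.}
Productivity is determined by $z$, before the links are sampled. Condition on a productive $z$ that satisfies the mass and excess bounds. Call an edge \emph{useful} if it has the form in (A) or (B). Let $\Phi'$ be the largest size of a matching of useful edges in the union of $\iso(P)$ over this repetition's $\beta$ links.

An edge with no heavy endpoint lies in a given $\iso(P)$ with probability at least $z_e/(64\beta)$, because its adjacent edges have total sampling probability at most $1/2$. There are at most $\zeta\nu/4$ heavy vertices, of total load at most $2\zeta\beta\nu$.

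In the first productive case, at least $\delta\nu/8$ edges of $Q$ have weight one and no heavy endpoint. Each lies in some $\iso(P)$ with probability at least $1-e^{-1/64}\ge1/65$. In the second case, useful edges have mass at least $\tau\beta\nu/2$, and those with no heavy endpoint have mass at least $\tau\beta\nu/4$. A single link then isolates at least $\tau\nu/256$ of them in expectation. In both cases $\E\Phi'\ge\tau\nu/256$.

One sampling decision changes $\Phi'$ by at most two, and the sampling probabilities of true edges sum to at most $\beta\nu$. By \eqref{eq:bernoulli}, $\Phi'\ge\tau\nu/512$ is overwhelmingly likely. At least half the edges of this matching are of one kind.
\end{proof}

\subsection{Augmenting inside the links}
\begin{proof}[Proof of Proposition~\ref{prop:augment}]
Let $H_0$ be the union of $\iso(P)$ over the links created so far. We construct a large matching in $H_0$. The construction belongs to the analysis, and it is the protocol's enumeration of formulas that ensures each search it needs is run.

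\paragraph{Formulas and parameters.}
Represent a matching $N\subseteq H_0$ as a disjoint union of sets $N_P\subseteq\iso(P)$, with a formula for each $V(N_P)$. The $N$-mates of a set $S$ then form the set $\bigcup_P\mate_P(S\cap V(N_P))$. To obtain a maximal matching of $H_0$ between disjoint sets $S$ and $S'$, go through the links in order and add all edges of $\iso(P)$ between their still unmatched parts. The vertices so matched in $S$ form the intersection of its unmatched part with the $\mate_P$-image of the unmatched part of $S'$, and symmetrically in $S'$.

Between two consecutive searches, the construction below performs only Boolean operations, takes mates, and makes a bounded number of passes through the links. The number of formula operations involved is at most some $F_i$ that depends only on $\alpha$ and the library size at stage $i$. An operation at most triples the largest formula size. So $s_0=1$ and $s_i=3^{F_i}s_{i-1}$ bound the sizes of all formulas needed at stage $i$.

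Given $s_i$, the number of calls in stage $i$ is a constant. Choose $\sigma_i\ge1$ so that together they cost at most $\eps/5$ divided by the number of stages. Then choose $\beta_i$ large enough for Lemma~\ref{lem:search} in all of these calls. This determines the library size at the next stage. All parameters are therefore constants, which proves the claims about privacy and rounds.

\paragraph{The good event.}
Assume that Lemma~\ref{lem:search} holds for every call in every stage $i$, and for every $R$ given by a formula of size at most $s_i$. Assume also that each link has $\|P\|\le\nu$.

We need one property of the colorings. Let a set $A$ and a matching $N$ of $G-A$ be given by formulas of size at most $s_i$ over the library before stage $i$, with $|N|<\nu_1(G-A)-\alpha\nu$. Then $G-A$ has at least $\alpha\nu$ vertex-disjoint augmenting paths for $N$. At most $\alpha\nu/2$ of them contain more than $k_*$ edges of $N$. For some $k\le k_*$, at least $\alpha\nu/(2k_*+2)$ of them contain exactly $k$. Each of these is colored $0,1,\ldots,2k+1$ in order with probability at least $(2k_*+2)^{-(2k_*+2)}$, independently of the others. It is thus overwhelmingly likely that at least $\delta_0\nu$ are colored in this way at stage $i$. Assume this for all $i$, $A$, and $N$.

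We have intersected a constant number of overwhelmingly likely events. The construction of the matching is now deterministic.

\paragraph{Setting aside vertices with many spare partners.}
Process the links in order of creation. At link $P$, every vertex with fewer than $q$ \emph{spares} takes its $\iso(P)$-mate as a spare, if it has a mate that is not already someone's spare. A vertex with $q$ spares is \emph{full}. The set of spares, and the sets of vertices with $0,1,\ldots,q$ spares, are updated by a bounded number of formula operations per link.

Each vertex takes part in at most $q+1$ owner--spare relations, and each relation touches a fixed vertex cover of size $2\nu$. So there are at most $K\nu$ spares and at most $K\nu/q\le4\nu$ full vertices. In some block, fewer than $\varphi_*\nu/2$ new spares are taken. Let $R$ be the set of spares and $A$ the set of full vertices at the start of this block.

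Within the block, outcome (B) cannot occur for this $R$ when $X\cap A=\varnothing$. Indeed, consider an edge $vu$ of such a matching, with $v\in X$ and $u\notin R$. After its link is processed, $v$ is full or $u$ is a spare. Either way, the edge contains the owner or the spare of a relation created in the block. A relation accounts for at most two edges, so at least $\varphi_*\nu/2$ new spares would have been taken.

\paragraph{One augmentation phase.}
Start the block with $N=\varnothing$. While $|N|<\nu_1(G-A)-\alpha\nu$, run the following phase, which adapts the layered search of \cite{McG}. The coloring of the next stage supplies a $k\le k_*$ and a family $\mathcal P$ of at least $\delta_0\nu$ disjoint augmenting paths in $G-A$, each colored $0,\ldots,2k+1$.

Define disjoint layers $L_0,\ldots,L_{2k+1}$. The sets $L_0$ and $L_{2k+1}$ contain the unmatched vertices outside $A$ of colors $0$ and $2k+1$. For $1\le j\le k$, the sets $L_{2j-1}$ and $L_{2j}$ contain the respective endpoints of the $N$-edges colored $(2j-1,2j)$. Every path of $\mathcal P$ visits the layers in order. For $j=0,\ldots,k$ we find $S_j\subseteq L_{2j}$ such that:
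\begin{itemize}
\item at least $\delta_j\nu$ paths of $\mathcal P$ meet $S_j$;
\item the vertices of $S_j$ are the ends of disjoint alternating paths in $H_0$ through $L_0,\ldots,L_{2j}$.
\end{itemize}

Take $S_0=L_0$. Given $S_j$, set $S'=L_{2j+1}$ and make \emph{attempts}, one per stage. At each attempt, at least $\delta_j\nu/2$ paths of $\mathcal P$ will meet both $S_j$ and $S'$. The stage runs $\Search$ with the phase's color classes $2j$ and $2j+1$, the set $X=S_j\cup S'$, and the parameter $\delta_j/2$. Outcome (A) must occur. The maximal matching $N_j$ of $H_0$ between $S_j$ and $S'$ therefore has at least $\varphi_j\nu/2$ edges. Let $S''$ be its set of endpoints in $S'$.

Suppose $j<k$. If at least $\delta_{j+1}\nu$ paths of $\mathcal P$ meet $S''$, let $S_{j+1}$ be the set of $N$-mates of $S''$. Both properties then hold. Otherwise the attempt fails, and we delete $S''$ from $S'$. Since $|L_{2j+1}|\le\nu$, at most $2/\varphi_j$ attempts fail. Together they discard at most $2\delta_{j+1}\nu/\varphi_j=\delta_j\nu/2$ paths, so the condition for the next attempt always holds.

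If $j=k$, the first attempt completes at least $\varphi_*\nu/2$ disjoint augmenting paths in $H_0-A$. Taking mates backward from $S''$ through $N_k,N,N_{k-1},\ldots,N_0$ gives formulas for their vertices in each layer, and hence for the augmented matching. Replace $N$ by that matching.

A phase takes at most $3(k_*+1)/\varphi_*$ stages, so the block has room for $\lfloor2/\varphi_*\rfloor+1$ phases. That many phases would make $|N|>\nu$. The process therefore stops within the block, with $|N|\ge\nu_1(G-A)-\alpha\nu$.

\paragraph{Restoring the full vertices and trimming.}
The vertices of $A$ have disjoint sets of $q$ spares, and $|V(N)\cup A|\le6\nu$. All but $6\nu/q\le\alpha\nu$ of them have a spare outside $V(N)\cup A$ and can be matched to it. Since $\nu\le\nu_1(G-A)+|A|$, we get $\nu_1(H_0)\ge(1-2\alpha)\nu$.

Successful trimming gives the degree bound and deletes only vertices of selected degree above $\alpha b/2$. If the constant $K_1$ counts all links, they contain at most $K_1\nu$ true edges. At most $4K_1\nu/(\alpha b)$ vertices are deleted, which is at most $\alpha\nu$ once $b\ge\kappa_0\ge4K_1/\alpha^2$. Finally, take $\kappa_0$ so large that the good event fails with probability at most $\rho/4$ whenever $\nu\ge\kappa_0\log(1/\rho)$.
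\end{proof}

\section{Lower-Bound Proof}\label{app:lower}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Assume $b\le\sqrt n$. Put $t=\lceil100\eta b\rceil\le b$ and $m=\lfloor n/(2b+1)\rfloor\ge\sqrt n/4$. Reserve $m$ disjoint stars, each with $2b$ potential edges. Independently, make each star \emph{small} or \emph{large} with equal probability. A small star contains a uniform $b$-subset of its potential edges, and a large star a uniform $(b+t)$-subset. In all cases $\nu_b(G)=mb$.

Condition on the output $C$ and on the edges of all stars but one. Group privacy and Bayes' rule give two facts about the remaining star.
\begin{enumerate}
\item It is large with probability at least $1/(1+e^{t\eps})\ge e^{-t\eps}/2$. Indeed, adding $t$ random edges couples the small law with the large one.
\item Given also that it is small, each potential edge $e$ is present with probability at least $1/(1+e^{2\eps})>1/9$. Indeed, the prior probability is $1/2$. Exchanging $e$ with a random present edge couples the $b$-subsets that avoid $e$ with those that contain it, at edit distance two.
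\end{enumerate}

Call a star \emph{open} if $C$ omits fewer than $t$ of its potential edges. Except with probability $e^{-\Omega(m)}$, at least $0.45m$ stars are small. Condition on $C$ and on such a choice of sizes, and suppose fewer than $m/4$ stars are open. At least $m/5$ small stars are then not open. Fix $t$ omitted pairs in each, and reveal these stars one at a time. By the second fact, each has at least $t/9$ true edges among its fixed pairs in conditional expectation. Azuma's inequality gives at least $mt/90>\eta mb$ such edges in total, except with probability $e^{-\Omega(m)}$. If $\Delta(M)\le b$, it follows that $|M|<(1-\eta)mb$, so the mechanism fails.

Thus at least $m/4$ stars are open with probability at least $1-\rho-e^{-\Omega(m)}\ge1/2$. An open large star violates the capacity. Given $C$, reveal the open stars one at a time and apply the first fact to obtain
\[
 \rho\ge\tfrac12\bigl(1-\exp(-me^{-t\eps}/8)\bigr).
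\]
Since $\rho<1/4$, this implies $me^{-t\eps}\le32\rho$. For large $n$,
\[
 t\eps\ge\log\frac{\sqrt n}{128\rho}\ge\frac14\log(n/\rho)+1.
\]
Combining this with $t\eps\le100\eta b\eps+1$ proves the theorem.
\end{proof}
\end{document}
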